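\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Simplicial cohomology of the group algebras of connected and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{\mathcal{HH}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hcb}{H_{\mathrm{cb}}}
\newcommand{\Cplx}{\mathbf C}
\newcommand{\Real}{\mathbf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
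\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove that $L^1(G)$ is simplicially trivial whenever $G$ is a connected locally compact group or a linear algebraic group over a local field. For these groups, this extends Johnson's weak amenability theorem from degree one to all degrees. The proof rests on a general criterion: it is enough that the number of double cosets of a compact set should grow subexponentially. We show that the criterion is sharp among the Burger--Mozes groups of tree automorphisms. We also express the cyclic cohomology of $L^1(G)$ in terms of its simplicial cohomology for every second countable $G$, and determine which connected second countable groups have a weakly amenable augmentation ideal.
\end{abstract}

\maketitle

\section{Introduction}

The simplicial cohomology $\HH^n(A)=\cH^n(A,A')$ is known in all degrees for rather few non-amenable convolution algebras. They include $\ell^1(\mathbf Z_+)$, by work of Gourdeau, Johnson and White \cite{GJW}, and the algebras of band semigroups, which Choi, Gourdeau and White proved to be simplicially trivial \cite{CGW}.

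The basic convolution algebras are the group algebras $L^1(G)$. Johnson showed that $\HH^1(L^1(G))=0$, first for complex semisimple groups \cite{J2} and then for all locally compact groups \cite{J3}; see also \cite{DG}. The higher groups vanish if $G$ is amenable \cite{J1}. For discrete $G$ they are governed by the bounded cohomology of centralizers \cite{Ch}, and they contain the bounded cohomology of $G$ itself. Thus for a non-abelian free group they are non-zero in degree two \cite{J1}, and by a recent theorem of Monod and Zhou they are infinite-dimensional in every degree $n\geq2$ \cite{MZ}. We know of no earlier calculation of the higher groups for any non-amenable connected group, even $SL_2(\Real)$.

Here we carry out this calculation for all connected groups, and for many totally disconnected ones. Write $G_0$ for the identity component of $G$. Our results are as follows.
\begin{itemize}
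\item[--] If $G/G_0$ is amenable, or if $G$ is the group of points of a linear algebraic group over a local field, then $\HH^n(L^1(G))=0$ for all $n\geq1$. Every cocycle is the coboundary of a cochain of no larger norm. The same holds throughout a class $\cS$ of groups defined by a growth condition, which includes adelic reductive groups and strongly transitive groups of affine buildings (Theorem~\ref{t:main}).
\item[--] For every second countable $G$ we have
\[ \HC^n(L^1(G))\cong\HH^n(L^1(G))\oplus\HH^{n-2}(L^1(G))\oplus\cdots \]
(Theorem~\ref{t:split}). For the groups above, all cyclic cohomology comes from traces (Theorem~\ref{t:cyclic}).
\item[--] For $G$ in $\cS$ and $n\geq1$, the augmentation ideal $I_0(G)$ satisfies $\HH^n(I_0(G))\cong\Hcb^{n+1}(G,\Cplx)$, where $\Hcb$ is continuous bounded cohomology. For connected second countable $G$, it is therefore weakly amenable exactly when $G$ has no non-compact simple quotient of Hermitian type (Theorem~\ref{t:aug} and Corollary~\ref{c:aug}).
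\item[--] For a non-discrete Burger--Mozes group $U(F)$ with $F$ transitive, the group algebra is simplicially trivial if and only if $F$ is $2$-transitive (Theorem~\ref{t:trees}).
\end{itemize}
Weak amenability of $I_0(G)$ was studied by Gr{\o}nb{\ae}k and Lau \cite{GL}, and Johnson and White showed that it fails for $PSL_2(\Real)$ \cite{JW}; see the closing remarks of \cite{Ch}. The third result identifies their obstruction with the bounded Euler class.

It would be natural to imitate the discrete case and work one conjugacy class at a time. For a real semisimple group this can be done, using regular elements and the results of Burger and Monod on amenable actions \cite{BM2}. In general, however, the conjugacy classes need not be countably separated, and centralizers do not tell the whole story. For instance, let a free subgroup $F_2$ of $SL_2(\mathbf Z)$ act on the torus $\mathbf T^2$. Almost every element of $\mathbf T^2\rtimes F_2$ has an amenable centralizer. Yet integration over $\mathbf T^2$ exhibits the bounded cohomology of $F_2$ as a summand of the simplicial cohomology.

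We avoid centralizers altogether. As in \cite{CGW}, we build a homotopy by inserting into a tensor an entry which depends on that tensor. There the entry is a local unit. Here it is a random group element $y$, chosen so that $y^{-1}gy$ lies in a fixed compact set, where $g$ is the product of the entries. The main observation is that, on average over $g$, each double coset contains only a bounded amount of such elements $y$ (Lemma~\ref{l:volume}). The relevant growth is therefore that of the number of double cosets. For a semisimple group this is polynomial, although the volume grows exponentially.

\begin{rem}
In the language of ergodic theory, Section~\ref{s:fields} verifies a Reiter condition for amenability of the action of $G$ on itself by conjugation; compare \cite{AR}. Exponential weights are a standard way to pass from subexponential growth to such a condition. The principle that amenable actions kill bounded cohomology is due to Burger and Monod \cite{BM2}, and Section~\ref{s:insert} gives a direct proof of the case we need.
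\end{rem}

\section{Notation and preliminaries}

Groups are locally compact and, unless we say otherwise, second countable. We write $m_G$, $m$ or $dg$ for left Haar measure, and $\Delta$ for the modular function, so that $m(Xx)=\Delta(x)m(X)$.

\subsection{Cohomology}\label{ss:coh}

We use the conventions of \cite{CGW}. For a Banach algebra $A$, let $\cC_n(A)$ be the projective tensor product of $n+1$ copies of $A$. The boundary is $d=\sum_{i=0}^n(-1)^i\partial_i$, where
\begin{equation}\label{eq:faces}
\begin{aligned}
\partial_0(x_1,\dots,x_{n+1})&=(x_2,\dots,x_n,x_{n+1}x_1),\\
\partial_i(x_1,\dots,x_{n+1})&=(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})\qquad(1\leq i\leq n)
\end{aligned}
\end{equation}
and tuples stand for elementary tensors. The dual complex $(\cC^*(A),\delta)$ has cohomology $\HH^*(A)$. We call $A$ \emph{weakly amenable} if $\HH^1(A)=0$, and \emph{simplicially trivial} if $\HH^n(A)=0$ for all $n\geq1$. The space $\HH^0(A)$ consists of the continuous traces.

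A cochain is \emph{cyclic} if it is fixed by the operator
\[ (\cyc\psi)(x_1,\dots,x_{n+1})=(-1)^n\psi(x_{n+1},x_1,\dots,x_n). \]
The cyclic cochains form a subcomplex with cohomology $\HC^*(A)$. A trace $\tau$ gives the cyclic cocycles $\tau^{(2n)}(x_1,\dots,x_{2n+1})=\tau(x_1\cdots x_{2n+1})$. When $A$ has a bounded approximate identity, as every group algebra does, there is an exact Connes--Tzygan sequence \cite{He}
\begin{equation}\label{eq:CT}
\cdots\to\HH^{n-1}(A)\xrightarrow{B}\HC^{n-2}(A)\xrightarrow{S}\HC^n(A)\xrightarrow{I}\HH^n(A)\xrightarrow{B}\cdots,
\end{equation}
in which $I$ is induced by inclusion.

For $A=L^1(G)$, we identify $\cC_n(A)$ with the space of absolutely continuous complex measures on $G^{n+1}$, and $\cC^n(A)$ with $L^\infty(G^{n+1})$. The face maps are the push-forwards under \eqref{eq:faces}, read as maps of tuples of group elements.

In Sections~\ref{s:cyclic} and~\ref{s:trees} we shall use homogeneous coordinates. For $n\geq-1$ put $E^n=L^\infty(G\times G^{n+1})$, with variables $(g;y_0,\dots,y_n)$ on which $G$ acts by
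\[ x\cdot(g;y_0,\dots,y_n)=(xgx^{-1};xy_0,\dots,xy_n). \]
Let $\delta_j:E^{n-1}\to E^n$ be induced by omitting $y_j$, and put $\delta=\sum_j(-1)^j\delta_j$. For $n\geq0$ set
\begin{equation}\label{eq:coords}
x_i=y_{i-1}^{-1}y_i\quad(1\leq i\leq n),\qquad x_{n+1}=y_n^{-1}gy_0.
\end{equation}
The change of variables $(g;y_0,\dots,y_n)\mapsto(y_0;x_1,\dots,x_{n+1})$ is a homeomorphism which preserves null sets. It turns the action into left translation of $y_0$, and it turns omission of $y_j$ into $\partial_j$. So it identifies $\cC^*(L^1(G))$ with the complex of invariants $(E^*)^G$ in degrees $n\geq0$.

The complex $E^*$ is a strong resolution of $E^{-1}=L^\infty(G)$ by relatively injective $G$-modules \cite[Proposition 7.5.1]{Mo1}. The uniqueness of maps between such resolutions \cite[\S7.2]{Mo1} gives the following standard fact.

\begin{lem}\label{l:unique}
A bounded $G$-equivariant cochain map $E^*\to E^*$ which is the identity on $E^{-1}$ induces the identity on $\HH^*(L^1(G))$.
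\end{lem}

\subsection{Two-sided growth}

\begin{dfn}
A group $G$ has \emph{subexponential two-sided growth} if, for every compact $B\subseteq G$, there is a compact $D\subseteq G$ such that $B^r$ can be covered by $e^{o(r)}$ sets of the form $DyD$ with $y\in G$.

We write $\cS$ for the class of groups $G$ having a finite series
\[ \{1\}=N_0\leq N_1\leq\dots\leq N_l=G \]
of closed normal subgroups, such that each $N_i/N_{i-1}$ is amenable or has subexponential two-sided growth.
\end{dfn}

\begin{lem}\label{l:growth}
\
\begin{enumerate}
\item[(i)] Subexponential two-sided growth passes to finite products and to open subgroups.
\item[(ii)] Let $k$ be a local field and $G$ a closed subgroup of $GL_n(k)$. Suppose that $G=DAD$, where $D\subseteq G$ is compact and $A\leq G$ is a closed subgroup which is diagonalizable over $k$. Then $G$ has subexponential two-sided growth.
\end{enumerate}
\end{lem}

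\begin{proof}
(i) The case of products is clear. Let $H$ be an open subgroup and $V\subseteq H$ a compact neighbourhood of $1$. Cover $D$ by finitely many sets $Vs_i$, and also by finitely many sets $t_jV$. Then $DyD$ is covered by the sets $Vs_iyt_jV$. If one of these meets $H$, then $s_iyt_j\in H$.

(ii) We may assume that $A$ is diagonal. The homomorphism $\lambda:A\to\Real^n$, $\lambda(a)=(\log|a_{ii}|)_i$, is proper, so $A_1=\{a\in A:\norm{\lambda(a)}_\infty\leq1\}$ is compact. If $a\in A$ and $DaD$ meets $B^r$, then $a\in D^{-1}B^rD^{-1}$. Estimating the matrix norms of $a$ and $a^{-1}$ gives $\norm{\lambda(a)}_\infty=O(r)$. These values of $\lambda$ lie in $O(r^n)$ unit cubes. For each such cube meeting $\lambda(A)$, choose $a_j\in A$ with image in that cube. The sets $Da_jA_1D$ then cover $B^r$, so the compact set $A_1D$ will do.
\end{proof}

\begin{prop}\label{p:examples}
The following groups belong to $\cS$.
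\begin{enumerate}
\item[(i)] Any $G$ for which $G/G_0$ is amenable, or more generally belongs to $\cS$.
\item[(ii)] The group $\mathbf G(k)$, for a smooth linear algebraic group $\mathbf G$ over a local field $k$.
\item[(iii)] The adelic points of a connected reductive group over a global field.
\item[(iv)] Any closed group of automorphisms of a connected locally finite graph in which the stabilizer of a vertex $o$ has $e^{o(r)}$ orbits on the ball of radius $r$ about $o$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $R$ be the largest closed amenable normal subgroup of $G_0$; it is normal in $G$. The group $G_0/R$ has no non-trivial closed amenable normal subgroup. By the Gleason--Yamabe theorem it is therefore a connected semisimple Lie group with trivial centre and no compact factors. Apply Lemma~\ref{l:growth}(ii) to its adjoint representation and its Cartan decomposition $KAK$.

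(ii) For archimedean $k$ this follows from (i). Otherwise, let $\mathbf U$ be the $k$-unipotent radical of $\mathbf G^0$, so that $\mathbf H=\mathbf G^0/\mathbf U$ is pseudo-reductive. Let $\mathbf S$ be a maximal $k$-split torus of $\mathbf H$. The Cartan decomposition gives $\mathbf H(k)=D\,\mathbf S(k)D$ for some compact $D$. This is due to Bruhat and Tits \cite[4.4.3]{BT} when $\mathbf H$ is reductive, which is always so in characteristic zero, and to Solleveld \cite{So} in general. (It is usually stated with the centralizer of $\mathbf S$, in whose group of $k$-points $\mathbf S(k)$ is cocompact.)

Since $\mathbf G^0\to\mathbf H$ is smooth, $\mathbf G^0(k)/\mathbf U(k)$ is an open subgroup of $\mathbf H(k)$, and Lemma~\ref{l:growth} applies to it. The other two factors in the series $\{1\}\leq\mathbf U(k)\leq\mathbf G^0(k)\leq\mathbf G(k)$ are nilpotent and finite, respectively.

(iii) Each compact subset lies in an open subgroup which is the product of a compact group and finitely many reductive groups over local fields. Use their Cartan decompositions and Lemma~\ref{l:growth}.

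(iv) Take $D$ to be the stabilizer of $o$. Its double cosets correspond to its orbits on $Go$, and $B^ro$ lies in a ball of radius $O(r)$.
\end{proof}

Part (iv) includes the closed strongly transitive groups of automorphisms of locally finite affine buildings. One uses the graph of chambers, on which the orbits of a chamber stabilizer are counted by the affine Weyl group.

\section{A sufficient condition for cobounding}\label{s:insert}

\begin{dfn}
Let $N$ be a closed normal subgroup of $G$. An \emph{$N$-field} on $G$ is a Borel function $p:G\times N\to[0,\infty)$, written $(g,y)\mapsto p_g(y)$, such that $\int_Np_g\,dm_N=1$ for every $g$. Its \emph{defect} is
\[ \df_p(g,x)=\int_N\bigl|p_g(y)-p_{x^{-1}gx}(x^{-1}y)\bigr|\,dm_N(y)\qquad(g\in G,\ x\in N). \]
A \emph{field} is a $G$-field. We say that $G$ has \emph{amenable conjugation} if, for every compact $C\subseteq G$ and $\eps>0$, some field $p$ satisfies
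\[ \int_C\int_C\df_p(g,x)\,dg\,dx<\eps. \]
\end{dfn}

Note that a defect is never larger than $2$. Given a field $p$ and $n\geq0$, we define an insertion operator $s_p:\cC_n(L^1(G))\to\cC_{n+1}(L^1(G))$ by
\[ \psi(s_p\mu)=\int_{G^{n+1}}\int_G\psi(y^{-1},x_1,\dots,x_n,x_{n+1}y)\,p_{x_1\cdots x_{n+1}}(y)\,dy\,d\mu(x). \]
The map $(y,x)\mapsto(y^{-1},x_1,\dots,x_n,x_{n+1}y)$ is a homeomorphism of $G^{n+2}$ preserving null sets. Hence $s_p\mu$ is absolutely continuous, and $\norm{s_p}\leq1$.

\begin{lem}\label{l:homotopy}
For $n\geq1$ and $\mu\in\cC_n(L^1(G))$,
\[ \norm{(ds_p+s_pd)\mu-\mu}\leq\int\df_p(x_1\cdots x_{n+1},x_1)\,d|\mu|(x). \]
\end{lem}

\begin{proof}
Write $g=x_1\cdots x_{n+1}$. Since $\partial_0$ cancels $y$ against $y^{-1}$, we have $\partial_0s_p=\id$. For $1\leq i\leq n$ the face $\partial_i$ leaves $g$ unchanged, and so $\partial_{i+1}s_p=s_p\partial_i$. Therefore
\[ ds_p+s_pd-\id=s_p\partial_0-\partial_1s_p. \]
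The operator $\partial_1s_p$ averages the tuple
\begin{equation}\label{eq:tuple}
(y^{-1}x_1,x_2,\dots,x_n,x_{n+1}y)
\end{equation}
against $p_g(y)\,dy$. The product of the entries of $\partial_0(x)$ is $x_1^{-1}gx_1$. Hence $s_p\partial_0$ averages $(z^{-1},x_2,\dots,x_n,x_{n+1}x_1z)$ against $p_{x_1^{-1}gx_1}(z)\,dz$. Substituting $y=x_1z$, we see that it averages \eqref{eq:tuple} against $p_{x_1^{-1}gx_1}(x_1^{-1}y)\,dy$. The two densities are at $L^1$-distance $\df_p(g,x_1)$.
\end{proof}

\begin{prop}\label{p:cobound}
If $G$ has amenable conjugation, there are linear contractions $h:\cC^{n+1}(L^1(G))\to\cC^n(L^1(G))$, for $n\geq0$, such that $\delta h+h\delta=\id$ in all positive degrees.
\end{prop}

\begin{proof}
As $G$ is $\sigma$-compact, there is a sequence of fields $p_k$ whose defects tend to zero in $L^1$ on each compact subset of $G\times G$. The defects are uniformly bounded, so their integrals against any finite absolutely continuous measure tend to zero.

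Let $n\geq1$. For fixed $x_1,\dots,x_n$, the product $x_1\cdots x_{n+1}$ is a left translate of $x_{n+1}$. Hence the image of $|\mu|$ under $x\mapsto(x_1\cdots x_{n+1},x_1)$ is absolutely continuous for each $n$-chain $\mu$. By Lemma~\ref{l:homotopy}, $(ds_{p_k}+s_{p_k}d)\mu\to\mu$ in norm. Now put $(h\psi)(\mu)=\lim_k\psi(s_{p_k}\mu)$, taking the limit along a fixed free ultrafilter.
\end{proof}

\section{Inductively constructing fields of small defect}\label{s:fields}

\subsection{A volume estimate}

Suppose for a moment that $K$ is a compact open subgroup of measure one. Then $m(KyK)=[K:K\cap yKy^{-1}]$, so the function $x\mapsto m(K\cap xKx^{-1})$ has integral exactly one over every double coset. We need the following substitute for general compact sets.

\begin{lem}\label{l:volume}
Let $D$ and $C$ be non-empty compact subsets of a group $N$. There is a constant $\kappa$ such that
\[ \int_{DyD}m(C\cap xCx^{-1})\,dx\leq\kappa\qquad\text{for all }y\in N. \]
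\end{lem}

\begin{proof}
Put
\[ f(x)=m\{a\in CD: y^{-1}a^{-1}x\in DC^{-1}\}. \]
By Fubini's theorem and left invariance, $\int f=m(CD)\,m(DC^{-1})$. Let $x=d_1yd_2$ with $d_1,d_2\in D$, and let $u\in C\cap xCx^{-1}$. Then $a=ud_1$ lies in $CD$, and
\[ y^{-1}a^{-1}x=d_2\,x^{-1}u^{-1}x\in DC^{-1}. \]
So $f(x)\geq\Delta(d_1)\,m(C\cap xCx^{-1})$. We may take $\kappa=m(CD)\,m(DC^{-1})/\min_D\Delta$.
\end{proof}

From now on, whenever $N$ is a closed normal subgroup of $G$, bars denote images in $G/N$. We normalize the Haar measures so that Weil's formula
\[ \int_Gf\,dm_G=\int_{G/N}\int_Nf(gu)\,dm_N(u)\,dm_{G/N}(\bar g) \]
holds.

\begin{lem}\label{l:summable}
Let $N$ be a closed normal subgroup of $G$ which has subexponential two-sided growth. Let $B$ be a compact symmetric neighbourhood of $1$ in $N$. Put $\ell(u)=\inf\{r\geq0:u\in B^r\}$, allowing the value $\infty$. Then for every compact $C\subseteq G$ and $t>0$,
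\[ \int_Ne^{-t\ell(u)}\,m_G(C\cap uCu^{-1})\,dm_N(u)<\infty. \]
\end{lem}

\begin{proof}
Put $C'=C^{-1}C\cap N$. Fix $u\in N$ and let $Y=C\cap uCu^{-1}$. For $g\in Y$ we have $g^{-1}Y\cap N\subseteq C'\cap uC'u^{-1}$. So Weil's formula gives
\[ m_G(Y)\leq m_{G/N}(\bar C)\,m_N(C'\cap uC'u^{-1}). \]
By Lemma~\ref{l:volume} and the growth hypothesis, the integral of the right-hand side over $u\in B^r$ is at most $e^{o(r)}$. Multiply by $e^{-tr}$ and sum over $r$.
\end{proof}

\subsection{A single normal subgroup}

\begin{prop}\label{p:onestep}
Let $N$ be a closed normal subgroup of $G$ which is amenable or has subexponential two-sided growth. Let $C\subseteq G$ and $B\subseteq N$ be compact, and let $\eps>0$. Then there are an $N$-field $q$ and a null set $X\subseteq G$ such that
\[ \df_q(g,v)\leq\eps\qquad(g\in C\setminus X,\ v\in B). \]
\end{prop}

\begin{proof}
If $N$ is amenable, Reiter's condition provides a suitable $q_g$ which does not depend on $g$.

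In the other case, enlarge $B$ to a compact symmetric neighbourhood of $1$ in $N$, and let $\ell$ be as in Lemma~\ref{l:summable}. Put $C_1=BCB$, choose $t>0$ with $e^{2t}-1\leq\eps$, and define
\[ w_g(u)=e^{-t\ell(u)}\,\mathbf 1_{C_1}(u^{-1}gu),\qquad Z(g)=\int_Nw_g\,dm_N. \]
If $g\in C$ then $w_g\geq e^{-t}$ on $B$, so $Z(g)>0$. Moreover
\[ \int_CZ(g)\,dg\leq\int_Ne^{-t\ell(u)}\,m_G(C_1\cap uC_1u^{-1})\,dm_N(u)<\infty \]
by Lemma~\ref{l:summable}. Hence $X=\{g\in C:Z(g)=\infty\}$ is null. Put $q_g=w_g/Z(g)$ whenever $0<Z(g)<\infty$. For all other $g\in G$, let $q_g$ be some fixed probability density.

For $v\in B$ we have
\[ w_{v^{-1}gv}(v^{-1}u)=e^{-t\ell(v^{-1}u)}\,\mathbf 1_{C_1}(u^{-1}gu), \]
which lies between $e^{-t}w_g(u)$ and $e^tw_g(u)$. Integrating over $u$, we find that $Z(v^{-1}gv)$ lies between $e^{-t}Z(g)$ and $e^tZ(g)$. So for $g\in C\setminus X$,
\[ e^{-2t}q_g(u)\leq q_{v^{-1}gv}(v^{-1}u)\leq e^{2t}q_g(u), \]
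and therefore $\df_q(g,v)\leq e^{2t}-1$.
\end{proof}

\subsection{Moving along a normal series}

\begin{prop}\label{p:series}
Every group in $\cS$ has amenable conjugation.
\end{prop}

\begin{proof}
The trivial group has amenable conjugation. By induction on the length of the series, it suffices to treat a group $G$ with a normal subgroup $N$ as in Proposition~\ref{p:onestep}, such that $Q=G/N$ has amenable conjugation.

Choose a Borel section $\sigma:Q\to G$ which takes compact sets to relatively compact sets \cite[Lemma 1.1]{Ma}. By Weil's formula, $(\alpha,u)\mapsto\sigma(\alpha)u$ is a measure-preserving Borel isomorphism $Q\times N\to G$. Write $g_\alpha=\sigma(\alpha)^{-1}g\sigma(\alpha)$. From a field $p'$ on $Q$ and an $N$-field $q$ on $G$, we form the field
\[ p_g(\sigma(\alpha)u)=p'_{\bar g}(\alpha)\,q_{g_\alpha}(u). \]

Given $x\in G$ and $\alpha\in Q$, put $\beta=\bar x^{-1}\alpha$ and $v=v(x,\alpha)=\sigma(\alpha)^{-1}x\sigma(\beta)\in N$. Then
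\[ x^{-1}\sigma(\alpha)u=\sigma(\beta)v^{-1}u,\qquad(x^{-1}gx)_\beta=v^{-1}g_\alpha v. \]
Consequently
\[ p_{x^{-1}gx}(x^{-1}\sigma(\alpha)u)=p'_{\bar x^{-1}\bar g\bar x}(\bar x^{-1}\alpha)\,q_{v^{-1}g_\alpha v}(v^{-1}u), \]
and the triangle inequality gives
\begin{equation}\label{eq:twoterms}
\df_p(g,x)\leq\df_{p'}(\bar g,\bar x)+\int_Qp'_{\bar g}(\alpha)\df_q(g_\alpha,v(x,\alpha))\,d\alpha.
\end{equation}

Fix a compact $C\subseteq G$ and $\eps>0$. We make three choices in turn.

First, the image of $m_G|_C$ in $Q$ is supported on $\bar C$ and has density at most $m_N(C^{-1}C\cap N)$. So we can choose $p'$ such that the first term on the right of \eqref{eq:twoterms} has integral less than $\eps$ over $C\times C$.

Secondly, by dominated convergence we can choose a compact $L\subseteq Q$ with
\[ \int_C\int_{Q\setminus L}p'_{\bar g}(\alpha)\,d\alpha\,dg<\eps. \]

Thirdly, for $g,x\in C$ and $\alpha\in L$, the elements $g_\alpha$ and $v(x,\alpha)$ remain in compact subsets of $G$ and $N$. Choose $q$ and $X$ for these subsets and for $\eps$, by Proposition~\ref{p:onestep}. For each fixed $\alpha$ we have $g_\alpha\notin X$ for almost every $g$.

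Integrating \eqref{eq:twoterms} now gives
\[ \int_C\int_C\df_p(g,x)\,dg\,dx\leq\eps\bigl(1+2m(C)+m(C)^2\bigr), \]
which is as small as we please.
\end{proof}

\section{Splitting the Connes--Tzygan sequence}\label{s:cyclic}

This section needs no growth hypothesis. In homogeneous coordinates the cyclic shift is an ordinary rotation, twisted by the element $g$; this observation underlies Burghelea's calculation for group rings \cite{Bu}. For bounded cochains the twist can be averaged away, because $\mathbf Z$ is amenable. For related work on discrete groups, see \cite[\S2.4]{JOR}.

\begin{thm}\label{t:split}
For every second countable locally compact group $G$ and every $n\geq0$, the map $I:\HC^n(L^1(G))\to\HH^n(L^1(G))$ is surjective. Hence there are linear isomorphisms
\[ \HC^n(L^1(G))\cong\bigoplus_{0\leq j\leq n/2}\HH^{n-2j}(L^1(G)). \]
\end{thm}

\begin{proof}
Under \eqref{eq:coords}, the point $(g;g^{-1}y_n,y_0,\dots,y_{n-1})$ corresponds to the tuple $(x_{n+1},x_1,\dots,x_n)$. So on $(E^n)^G$ we have
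\begin{equation}\label{eq:twist}
(\cyc\Psi)(g;y_0,\dots,y_n)=(-1)^n\Psi(g;g^{-1}y_n,y_0,\dots,y_{n-1}).
\end{equation}
Let $T_i$ be the operator on $E^n$ induced by replacing $y_i$ with $gy_i$. These are weak$^*$-continuous isometries, which commute with each other and with the action of $G$. Fix a free ultrafilter, and let $M_i\Psi$ be the weak$^*$ limit along it of the averages $k^{-1}\sum_{j=1}^kT_i^j\Psi$.

Then $M_i$ is a $G$-equivariant contraction which commutes with every $T_j$, and $T_iM_i=M_i$. So the range of $M=M_0M_1\cdots M_n$ is fixed by all the $T_j$. The maps $\delta_j$ are also weak$^*$-continuous, and we obtain
\[ M_i\delta_j=\delta_jM_i\quad(i<j),\qquad M_j\delta_j=\delta_j,\qquad M_i\delta_j=\delta_jM_{i-1}\quad(i>j). \]
Thus $M$ is a cochain map, if we take it to be the identity on $E^{-1}$.

The usual alternation operator $\Alt$ in the variables $y_0,\dots,y_n$ is also an equivariant cochain map which is the identity on $E^{-1}$. It preserves the common fixed space of the $T_j$.

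Let $\Psi\in(E^n)^G$ be a cocycle. By Lemma~\ref{l:unique}, it is cohomologous to $\Alt M\Psi$. This cocycle is alternating and is fixed by each $T_j$, so it is cyclic by \eqref{eq:twist}. Hence $I$ is surjective in every degree. It follows that $B=0$ in \eqref{eq:CT}, which leaves short exact sequences
\[ 0\to\HC^{n-2}(L^1(G))\to\HC^n(L^1(G))\to\HH^n(L^1(G))\to0. \qedhere \]
\end{proof}

\section{Putting the pieces together}

\subsection{Group algebras}

\begin{thm}\label{t:main}
Let $G$ belong to $\cS$, or let $G$ be any locally compact group, not necessarily second countable, such that $G/G_0$ is amenable. For $n\geq1$, every cocycle $\psi\in\cC^n(L^1(G))$ has the form $\delta\chi$ with $\norm\chi\leq\norm\psi$.

In particular, $L^1(G)$ is simplicially trivial for all connected groups and for all the groups in Proposition~\ref{p:examples}.
\end{thm}

\begin{proof}
For $G$ in $\cS$, combine Propositions~\ref{p:series} and~\ref{p:cobound}, and take $\chi=h\psi$.

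Now suppose only that $G/G_0$ is amenable. By the Hahn--Banach theorem it suffices to prove that
\begin{equation}\label{eq:dual}
|\psi(\mu)|\leq\norm\psi\,\norm{d\mu}
\end{equation}
for every $n$-chain $\mu$. By density, we may assume that $\mu$ is a finite sum of elementary tensors of functions in $C_c(G)$. These finitely many functions are uniformly continuous, and are supported in a compactly generated open subgroup $H$. By the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR}, they are invariant under a compact normal subgroup $N$ of $H$ for which $H/N$ is second countable.

The group of components of $H/N$ is a quotient of an open subgroup of $G/G_0$. It is therefore amenable, and $H/N$ belongs to $\cS$. The natural homomorphism $L^1(H/N)\to L^1(G)$ induces an isometric embedding of chain complexes whose range contains $\mu$. Applying the first case to the restriction of $\psi$ gives \eqref{eq:dual}.
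\end{proof}

\begin{thm}\label{t:cyclic}
Let $G$ be as in Theorem~\ref{t:main}, and let $n\geq0$. Then $\HC^{2n+1}(L^1(G))=0$, and $\tau\mapsto[\tau^{(2n)}]$ is an isomorphism from the space of continuous traces onto $\HC^{2n}(L^1(G))$.
\end{thm}

\begin{proof}
By \eqref{eq:CT} and Theorem~\ref{t:main}, $\HC^1$ vanishes and $S:\HC^{j-2}\to\HC^j$ is bijective for $j\geq2$. Moreover $S$ takes $[\tau^{(2n)}]$ to a fixed non-zero multiple of $[\tau^{(2n+2)}]$; see \cite[\S7]{CGW}.
\end{proof}

\subsection{Augmentation ideals}

Let $A=L^1(G)$, let $\epsilon(a)=\int a\,dm$, and let $I_0=I_0(G)$ be the kernel of $\epsilon$. Comparisons between the cohomology of $I_0$ and that of $A$ go back to \cite{GL}, and the unital case of the next lemma is used in \cite[\S3]{Ch}. We include a proof in the form we need.

\begin{lem}\label{l:restrict}
Restriction $\cH^n(A,I_0')\to\cH^n(I_0,I_0')$ is an isomorphism for all $n$.
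\end{lem}

\begin{proof}
All cochains in this proof have coefficients in $I_0'$. Let $A^\sharp$ be $A$ with an identity adjoined. Extend $\epsilon$ by $\epsilon(1)=1$, and let $J$ be its kernel in $A^\sharp$. Then $A^\sharp$ is the unitization of both $A$ and $J$. So restriction from $A^\sharp$ to either algebra is an isomorphism in cohomology \cite[\S1]{J1}.

Let $(e_k)$ be an approximate identity of probability densities. Define $\theta_k:A^\sharp\to A$ by $\theta_k(a+\lambda1)=a+\lambda e_k$; it maps $J$ into $I_0$. Given a cochain $\varphi$ on $A$, define a cochain on $A^\sharp$ by
\[ (P_A\varphi)(b_1,\dots,b_n)=\lim_{k_1}\cdots\lim_{k_n}\varphi(\theta_{k_1}b_1,\dots,\theta_{k_n}b_n), \]
using weak$^*$ limits along a fixed free ultrafilter. The same formula extends a cochain $\varphi$ on $I_0$ to a cochain $P_{I_0}\varphi$ on $J$.

For $f\in A$ and $b\in A^\sharp$, we have $f\theta_k(b)\to fb$ and $\theta_k(b)f\to bf$ in norm. If $b=a+\lambda1$ and $b'=a'+\lambda'1$, it follows that
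\[ \lim_l\theta_k(b)\theta_l(b')-\theta_k(bb')=\lambda(e_ka'-a'), \]
and this tends to zero in norm with $k$. These facts show, term by term, that $P_A$ and $P_{I_0}$ commute with the Hochschild coboundary.

Each of $P_A$ and $P_{I_0}$ is a right inverse to a restriction map. So in cohomology $P_A$ is bijective and $P_{I_0}$ is injective. Since
\[ (P_A\varphi)|_J=P_{I_0}(\varphi|_{I_0}), \]
the map $\varphi\mapsto P_{I_0}(\varphi|_{I_0})$ is bijective in cohomology. Hence so is $P_{I_0}$, and therefore so is $\varphi\mapsto\varphi|_{I_0}$.
\end{proof}

\begin{thm}\label{t:aug}
If $G$ belongs to $\cS$, then $\HH^n(I_0(G))\cong\Hcb^{n+1}(G,\Cplx)$ for all $n\geq1$.
\end{thm}

\begin{proof}
The sequence of bimodules $0\to\Cplx\epsilon\to A'\to I_0'\to0$ splits as a sequence of Banach spaces. It therefore gives an exact sequence
\[ \HH^n(A)\to\cH^n(A,I_0')\to\cH^{n+1}(A,\Cplx\epsilon)\to\HH^{n+1}(A). \]
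The outer terms vanish by Theorem~\ref{t:main}, and the second is $\HH^n(I_0)$ by Lemma~\ref{l:restrict}. The third is computed by the inhomogeneous complex $L^\infty(G^*)$, whose cohomology is $\Hcb^*(G,\Cplx)$ \cite[Proposition 7.5.1]{Mo1}.
\end{proof}

\begin{cor}\label{c:aug}
\
\begin{enumerate}
\item[(i)] Let $G$ be connected and second countable, with amenable radical $R$. The dimension of $\HH^1(I_0(G))$ is the number of simple factors of $G/R$ whose symmetric space is Hermitian.
\item[(ii)] If $G$ is the group of points of a smooth linear algebraic group over a non-archimedean local field, then $I_0(G)$ is simplicially trivial.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Dividing by $R$ does not change $\Hcb^*(G,\Cplx)$ \cite[8.5.2]{Mo1}. For a connected semisimple group with finite centre, $\Hcb^2$ agrees with second continuous cohomology, which has one generator for each non-compact Hermitian factor \cite{BM1,GW}.

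(ii) Monod has shown that $\Hcb^n(G,\Real)=0$ for these groups and all $n\geq1$ \cite{Mo2}.
\end{proof}

For example, $I_0(SL_n(\Real))$ is weakly amenable for every $n\geq3$, while $I_0(Sp_{2n}(\Real))$ is not weakly amenable for any $n\geq1$.

\section{A family in which the growth condition is necessary}\label{s:trees}

Let $T$ be the regular tree of valency $b\geq3$. Colour its edges with $1,\dots,b$, so that the edges at each vertex have distinct colours. An automorphism $g$ induces a permutation $\pi(g,v)$ of the colours at each vertex $v$. For a permutation group $F$ on the colours, the Burger--Mozes group \cite{BMz} is
\[ U(F)=\{g\in\operatorname{Aut}(T):\pi(g,v)\in F\text{ for all }v\}. \]
We assume that $F$ is transitive and has non-trivial point stabilizers. The latter condition says that $U(F)$ is not discrete.

\begin{thm}\label{t:trees}
For $G=U(F)$, the following are equivalent:
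\begin{enumerate}
\item[(i)] $F$ is $2$-transitive;
\item[(ii)] $G$ has subexponential two-sided growth;
\item[(iii)] $L^1(G)$ is simplicially trivial;
\item[(iv)] $\HH^2(L^1(G))=0$.
\end{enumerate}
\end{thm}

Fix a vertex $o$ with stabilizer $K$, and normalize $m(K)=1$. If $F$ is $2$-transitive, then $K$ is transitive on each sphere about $o$, and (ii) follows as in Proposition~\ref{p:examples}(iv). Theorem~\ref{t:main} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

For the rest of this section we suppose that $F$ is not $2$-transitive, which forces $b\geq4$. We shall construct a non-zero class in degree two. It is a counting cocycle in the manner of Brooks \cite{Br}, built from the fixed tree of $g$. The use of branching processes to study Haar-random tree automorphisms is familiar from \cite{AV}. Local $2$-transitivity also arises in the work of Houdayer and Raum on group von Neumann algebras \cite{HoR}.

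\subsection{The fixed tree of a random element}

For $g\in G$, let $\Gamma_g$ be the union of the bi-infinite geodesics fixed pointwise by $g$. Let $N_g(v)$ be the set of neighbours of $v$ in $\Gamma_g$; it is empty or has at least two elements. For $u\in N_g(v)$, define the \emph{label} $\lambda_g(v,u)$ to be the number of vertices fixed by $g$ which are at distance $2$ from $u$ and distance $3$ from $v$.

Let $\sgn(i,j,k)\in\{-1,0,1\}$ denote the sign of $(j-i)(k-i)(k-j)$. Put
\[ \theta_g(u,v,w)=\frac1b\sum_{z\in N_g(v)}\sgn\bigl(\lambda_g(v,u),\lambda_g(v,w),\lambda_g(v,z)\bigr) \]
if $u,w\in N_g(v)$, and $\theta_g(u,v,w)=0$ otherwise. This is Borel in $g$, and $\theta_{xgx^{-1}}(xu,xv,xw)=\theta_g(u,v,w)$ for $x\in G$. Since $\sgn$ is alternating,
\begin{equation}\label{eq:theta}
|\theta_g|\leq1,\qquad\theta_g(w,v,u)=-\theta_g(u,v,w),\qquad\sum_w\theta_g(u,v,w)=0.
\end{equation}

\begin{lem}\label{l:GW}
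The set of $g\in K$ for which $\theta_g(\cdot,o,\cdot)\neq0$ has positive measure.
\end{lem}

\begin{proof}
Let $g$ be Haar-random in $K$, and regard $T$ as rooted at $o$. The permutation $\pi(g,o)$ is uniform in $F$. Given the action of $g$ on the ball of radius $r\geq1$, the permutations $\pi(g,v)$ at the vertices of the sphere of radius $r$ are independent. If such a vertex $v$ is fixed, then $\pi(g,v)$ is uniform in the stabilizer $F_a$, where $a$ is the colour of the edge from $v$ towards $o$.

As $F$ is transitive, the fixed descendants of a fixed vertex $v\neq o$ thus form a Galton--Watson tree. The number of offspring is one less than the number of fixed points of a uniform element of $F_a$. Since $F$ is not $2$-transitive, $F_a$ has at least three orbits. By the orbit-counting lemma, the mean number of offspring is at least $2$. So the Galton--Watson tree is infinite with positive probability.

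The number of offspring takes the value $b-1$ with positive probability. Since $F_a\neq\{1\}$, it also takes some value $j<b-1$ with positive probability. For $i=0,1,2$, consider the following event: the tree is infinite, its root has $b-1$ children, exactly $i$ of these have $j$ children, and the rest have $b-1$ children. Since $b-1-i\geq1$, each event has positive probability. The corresponding sizes $(b-1)^2-i(b-1-j)$ of the second generation are distinct.

With positive probability, then, $\pi(g,o)=1$ and the three events occur below three given neighbours of $o$. In that case these neighbours lie in $N_g(o)$ and have distinct labels. Choose $u,w\in N_g(o)$ carrying the smallest and the second smallest of the distinct label values at $o$. Every term in $\theta_g(u,o,w)$ is then non-negative, and at least one is positive.
\end{proof}

\subsection{A cocycle which does not cobound}

For vertices $v,w$ joined by the geodesic $(v_0,\dots,v_r)$, put
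\[ \omega_g(v,w)=\sum_{i=1}^{r-1}\theta_g(v_{i-1},v_i,v_{i+1}). \]
In the expression $(\delta\omega_g)(u,v,w)=\omega_g(v,w)-\omega_g(u,w)+\omega_g(u,v)$, all terms cancel except at most three, which are centred at the median of $u,v,w$. So
\[ \Psi(g;y_0,y_1,y_2)=(\delta\omega_g)(y_0o,y_1o,y_2o) \]
defines a cocycle in $(E^2)^G$. The following proposition completes the proof of Theorem~\ref{t:trees}.

\begin{prop}
There is no $\Phi\in(E^1)^G$ with $\delta\Phi=\Psi$.
\end{prop}

\begin{proof}
Suppose that $\Phi$ exists. Average it over $K$ in each variable, putting
\[ \phi_g(y_0o,y_1o)=\int_K\int_K\Phi(g;y_0k_0,y_1k_1)\,dk_0\,dk_1. \]
There are only countably many vertices. So for almost every $g$ we have $|\phi_g|\leq\norm\Phi$ and $\delta\phi_g=\delta\omega_g$. For such $g$, the function $c_g=\omega_g-\phi_g$ satisfies $\delta c_g=0$, and hence is antisymmetric and additive. Along any geodesic $\gamma=(v_0,\dots,v_r)$ we therefore have
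\begin{equation}\label{eq:path}
\phi_g(v_0,v_r)=\sum_{i=1}^{r-1}\theta_g(v_{i-1},v_i,v_{i+1})-\sum_{i=0}^{r-1}c_g(v_i,v_{i+1}).
\end{equation}

We shall average this identity over paths in $\Gamma_g$ which favour turns with positive $\theta_g$. For distinct $u,w\in N_g(v)$, put
\[ P_g(u,v,w)=\frac{1+\theta_g(u,v,w)}{|N_g(v)|-1}. \]
By \eqref{eq:theta}, these numbers are non-negative, and they sum to one both over $w$ and over $u$. For a geodesic $\gamma$ of length $r\geq1$, put
\[ W_g(\gamma)=\prod_{i=1}^{r-1}P_g(v_{i-1},v_i,v_{i+1}) \]
if $\gamma$ lies in $\Gamma_g$, and $W_g(\gamma)=0$ otherwise.

The colour-preserving automorphisms form a discrete subgroup $\Lambda$ of $G$, which is simply transitive on vertices. Thus $\Lambda$ is a cocompact lattice, and $G$ is unimodular. Let $f(g,\gamma)$ be a bounded measurable function such that $f(xgx^{-1},x\gamma)=f(g,\gamma)$ almost everywhere, for each $x\in\Lambda$. Define
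\[ \langle f\rangle_r=\sum_{\gamma\,:\,v_i=o}\ \int_GW_g(\gamma)f(g,\gamma)\,dg, \]
summing over geodesics of length $r$. The integrands vanish outside $K$.

This quantity does not depend on the index $i\in\{0,\dots,r\}$. Indeed, by unimodularity the integral depends only on the $\Lambda$-orbit of $\gamma$, and for each $i$ the sum runs over one representative of every orbit.

Choose $i$ to suit each term of \eqref{eq:path}, and sum out the unused vertices from both ends of $\gamma$. This gives
\begin{align*}
\langle1\rangle_r&=\int_K|N_g(o)|\,dg\leq b,\\
\langle c_g(v_i,v_{i+1})\rangle_r&=\langle c_g(v_0,v_1)\rangle_1,\\
\langle\theta_g(v_{i-1},v_i,v_{i+1})\rangle_r&=\int_K\ \sum_{u,w\in N_g(o)}\frac{\theta_g(u,o,w)^2}{|N_g(o)|-1}\,dg=:\eta.
\end{align*}
In the last line the terms linear in $\theta_g$ vanish by \eqref{eq:theta}, and $\eta>0$ by Lemma~\ref{l:GW}. We may compute $\langle c_g(v_0,v_1)\rangle_1$ with $v_0=o$ or with $v_1=o$. By antisymmetry the two answers are negatives of one another, so it is zero.

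Averaging \eqref{eq:path} now yields
\[ (r-1)\eta=\langle\phi_g(v_0,v_r)\rangle_r\leq b\norm\Phi \]
for every $r$, which is impossible.
\end{proof}

\section{Conclusion}

Johnson's theorem extends to all degrees for connected groups and for linear algebraic groups over local fields, although it fails in every higher degree for their discrete non-abelian free subgroups. The reason is that Haar measure sees only generic elements. A generic element returns to a compact set under conjugation rarely enough for the exponential weights of Section~\ref{s:fields} to be summable.

Theorem~\ref{t:trees} shows that non-discreteness alone does not have this effect. For the groups $U(F)$, simplicial triviality is lost exactly when the fixed tree of a random element of $K$ passes from a critical to a supercritical branching process.

We have not characterized all locally compact groups whose group algebra is simplicially trivial. Connected groups, algebraic groups over local fields, and the groups $U(F)$ with $F$ $2$-transitive all have a closed cocompact amenable subgroup. We do not know whether this property by itself implies amenable conjugation, or simplicial triviality of $L^1(G)$.

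\begin{thebibliography}{99}

\bibitem{AV} M. Ab\'ert and B. Vir\'ag, \emph{Dimension and randomness in groups acting on rooted trees}, J. Amer. Math. Soc. 18 (2005), 157--192.

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{Br} R. Brooks, \emph{Some remarks on bounded cohomology}, in Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton, 1981, 53--63.

\bibitem{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{BM1} M. Burger and N. Monod, \emph{Bounded cohomology of lattices in higher rank Lie groups}, J. Eur. Math. Soc. 1 (1999), 199--235.

\bibitem{BM2} M. Burger and N. Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002), 219--280.

\bibitem{BMz} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES 92 (2000), 113--150.

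\bibitem{Bu} D. Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. 60 (1985), 354--365.

\bibitem{Ch} Y. Choi, \emph{Simplicial cohomology of augmentation ideals in $\ell^1(G)$}, arXiv:0711.3669.

\bibitem{CGW} Y. Choi, F. Gourdeau and M. C. White, \emph{Simplicial cohomology of band semigroup algebras}, arXiv:1004.2301.

\bibitem{DG} M. Despi\'c and F. Ghahramani, \emph{Weak amenability of group algebras of locally compact groups}, Canad. Math. Bull. 37 (1994), 165--167.

\bibitem{GJW} F. Gourdeau, B. E. Johnson and M. C. White, \emph{The cyclic and simplicial cohomology of $\ell^1(\mathbf N)$}, Trans. Amer. Math. Soc. 357 (2005), 5097--5113.

\bibitem{GL} N. Gr{\o}nb{\ae}k and A. T.-M. Lau, \emph{On Hochschild cohomology of the augmentation ideal of a locally compact group}, Math. Proc. Cambridge Philos. Soc. 126 (1999), 139--148.

\bibitem{GW} A. Guichardet and D. Wigner, \emph{Sur la cohomologie r\'eelle des groupes de Lie simples r\'eels}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 277--292.

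\bibitem{He} A. Ya. Helemskii, \emph{Banach cyclic (co)homology and the Connes--Tzygan exact sequence}, J. London Math. Soc. (2) 46 (1992), 449--462.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis I}, 2nd ed., Springer, 1979.

\bibitem{HoR} C. Houdayer and S. Raum, \emph{Locally compact groups acting on trees, the type I conjecture and non-amenable von Neumann algebras}, Comment. Math. Helv. 94 (2019), 185--219.

\bibitem{JOR} R. Ji, C. Ogle and B. Ramsey, \emph{Relatively hyperbolic groups, rapid decay algebras, and a generalization of the Bass conjecture}, arXiv:0707.3658.

\bibitem{J1} B. E. Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127 (1972).

\bibitem{J2} B. E. Johnson, \emph{Weak amenability of group algebras of connected complex semisimple Lie groups}, Proc. Amer. Math. Soc. 111 (1991), 177--185.

\bibitem{J3} B. E. Johnson, \emph{Weak amenability of group algebras}, Bull. London Math. Soc. 23 (1991), 281--284.

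\bibitem{JW} B. E. Johnson and M. C. White, \emph{A non-weakly amenable augmentation ideal}, preprint, as cited in \cite{Ch}.

\bibitem{Ma} G. W. Mackey, \emph{Induced representations of locally compact groups I}, Ann. of Math. (2) 55 (1952), 101--139.

\bibitem{Mo1} N. Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem{Mo2} N. Monod, \emph{Flatmates and the bounded cohomology of algebraic groups}, arXiv:2407.01709.

\bibitem{MZ} N. Monod and Z. Zhou, \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, arXiv:2612.34396.

\bibitem{So} M. Solleveld, \emph{Pseudo-reductive and quasi-reductive groups over non-archimedean local fields}, J. Algebra 510 (2018); arXiv:1706.07644.

\end{thebibliography}

\end{document}
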